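\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{observation}[theorem]{Observation}
\numberwithin{equation}{section}

\newcommand{\cC}{\mathcal{C}}
\newcommand{\Dus}{D_{\mathrm{us}}}

\title{A short proof of the maximum genus theorem\\ for dense eulerian digraphs with specified faces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ellingham and Ellis-Monaghan proved that if each vertex of an $n$-vertex eulerian digraph has at least $(4n+2)/5$ neighbors, then any decomposition into directed circuits can be completed to an orientable embedding by one or two further faces. We give a short self-contained proof. The given circuits impose only one parity condition at each vertex, and in a dense digraph an euler circuit can be rerouted so as to change the parities at two adjacent vertices and nowhere else. The argument also works when each vertex has at least $(2n+5)/3$ neighbors.
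\end{abstract}

\section{Introduction}

Suppose the arcs of an eulerian digraph have been divided into directed circuits, all of which are to bound faces of an orientable embedding. How few other faces can there be? When is a single one, bounded by an euler circuit, enough?

Ellingham and Ellis-Monaghan \cite{dense} showed that for dense digraphs the only obstacle is the parity forced by Euler's formula. Their proof starts from an embedding and repeatedly lowers the number of faces. It uses a series of lemmas to find interlaced vertices and to enlarge small faces, followed by a case analysis of how the faces touch.

We prove their result, Theorem \ref{main} below, by working in the opposite direction. We start from an euler circuit, which need not fit together with the given circuits to form a surface, and repair it. The Parity Lemma (\ref{parity}) shows that only one parity at each vertex has to be put right. The Flip Lemma (\ref{flip}) corrects these parities two at a time, using at most four elementary switches. We never have to consider the sizes of faces or the way they meet.

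Section \ref{term} sets up notation and Section \ref{prev} reviews earlier work. The results are stated in Section \ref{results}, the two lemmas are proved in Section \ref{lemmas}, and the theorem is deduced in Section \ref{mainproof}. Section \ref{concl} contains some final remarks.

\section{Terminology}\label{term}

\subsection{Digraphs and directed embeddings}

Digraphs are finite and may have loops and multiple arcs. A \emph{circuit} is a closed directed trail with at least one arc, taken up to cyclic shift. An \emph{euler circuit} uses all arcs and vertices, and a digraph that has one is \emph{eulerian}. A \emph{directed circuit decomposition} is a set of circuits that partitions the arcs. Distinct vertices $x,y$ are \emph{interlaced} on a circuit if it has the form $x\dots y\dots x\dots y\dots$.

The underlying simple undirected graph of a digraph $D$ is $\Dus$, and its minimum degree is $\delta(\Dus)$. The words \emph{adjacent} and \emph{neighbor} refer to $\Dus$, so no vertex is its own neighbor.

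Embeddings are cellular. We use the standard fact that a \emph{rotation} (a clockwise cyclic order of the half-arcs) at each vertex of a connected digraph determines an embedding in an oriented surface, whose faces pass between consecutive half-arcs \cite{MT}. An embedding is \emph{directed} if all its faces are bounded by directed walks. In an oriented surface such a face is a \emph{proface} if its walk runs clockwise, and an \emph{antiface} otherwise.

\subsection{Transition systems and switches}

Permutations are composed from right to left, and $c(\pi)$ is the number of cycles of $\pi$, including fixed points. Recall the effect of replacing $\pi$ by $\pi\circ(a\;b)$. If $a$ and $b$ lie in different cycles, these two cycles merge. Otherwise their common cycle splits into two, one containing $a$ and the other $b$.

A \emph{transition system} of an eulerian digraph $D$ is a permutation $\tau$ of the arc set $A(D)$ such that each arc $\tau(a)$ leaves the vertex that $a$ enters. The cycles of $\tau$ form a directed circuit decomposition, and every such decomposition arises from exactly one $\tau$. In particular, we identify euler circuits with transition systems having one cycle.

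If distinct arcs $a,b$ both enter $v$, then $\tau\circ(a\;b)$ is again a transition system. We say it is obtained by \emph{switching} $a$ and $b$, or by a \emph{switch at $v$}.

\begin{observation}\label{switch}
Any two circuits of $\tau$ through $v$ can be merged by a switch at $v$. If a circuit of $\tau$ is the concatenation of two nontrivial closed trails starting at $v$, then switching their last arcs splits it into those two trails.
\end{observation}

\subsection{Good and bad vertices}

Fix a directed circuit decomposition $\cC$ of $D$, with transition system $\gamma$. For any transition system $\tau$ and vertex $v$, the permutation $\gamma^{-1}\circ\tau$ maps the set of arcs entering $v$ to itself. Let $\tau_v$ be its restriction to that set. The \emph{status} of $v$ for $\tau$ is \emph{good} if $c(\tau_v)$ is odd, and \emph{bad} if $c(\tau_v)$ is even.

\begin{observation}\label{status}
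Switching $a$ and $b$ at $v$ replaces $\tau_v$ by $\tau_v\circ(a\;b)$ and leaves $\tau_u$ unchanged for $u\ne v$. It therefore changes the status of $v$ and of no other vertex.
\end{observation}

\section{Previous results}\label{prev}

Embeddings with euler circuit faces go back to Edmonds \cite{Edm} and Kotzig \cite{Kot}, whose results do not control orientability. In the orientable case, Bonnington \cite{Bon} gave a general formula for the maximum genus with prescribed faces, extending Xuong's formula \cite{Xuo} for ordinary maximum genus. The following two theorems concern complete underlying graphs.

\begin{theorem}[Bonnington, Conder, Morton and McKenna \cite{BCMM}]\label{tournament}
Each euler circuit of a regular tournament is the sole proface of some oriented directed embedding with at most two antifaces.
\end{theorem}

\begin{theorem}[Griggs, McCourt and \v{S}ir\'a\v{n} \cite{GMS}]\label{steiner}
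Each decomposition of a regular tournament into directed triangles is the set of profaces of some oriented directed embedding with one antiface.
\end{theorem}

The latter paper proves the same for decompositions of an orientation of $K_{p,p,p}$ into directed triangles, with $p$ odd. In \cite{bieul}, Ellingham and Ellis-Monaghan showed that an euler circuit can be completed to an orientable directed embedding by a second euler circuit whenever all degrees are $2$ mod $4$. Their theorem on dense digraphs \cite{dense} contains Theorems \ref{tournament} and \ref{steiner} for tournaments with at least seven vertices. We know of no proof of it other than the original one. None of the results in this section is used below.

\section{Statement of results}\label{results}

Our purpose is to give a new proof of the following.

\begin{theorem}[Ellingham and Ellis-Monaghan {\cite[Theorem 4.1]{dense}}]\label{main}
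Suppose $\cC$ is a directed circuit decomposition of an eulerian digraph $D$ with $n$ vertices and $\delta(\Dus)\ge(4n+2)/5$. Then $D$ has an oriented directed embedding whose set of profaces is $\cC$, with one antiface if $|V(D)|+|A(D)|+|\cC|$ is odd and two antifaces if it is even.

No orientable directed embedding of $D$ having all members of $\cC$ as faces has larger genus.
\end{theorem}

A small change to one step gives another sufficient degree bound, which is smaller than $(4n+2)/5$ for all $n\ge10$.

\begin{proposition}\label{twothirds}
Theorem \ref{main} remains true with $(2n+5)/3$ in place of $(4n+2)/5$.
\end{proposition}

\section{Supporting lemmas}\label{lemmas}

Throughout this section $D$ is an eulerian digraph, and $\cC$ and $\gamma$ are as in Section \ref{term}.

Several ingredients are borrowed. Counting faces as cycles of a product of permutations is classical (see Stahl \cite{Sta}), as is rerouting euler circuits by changing transitions (see Kotzig \cite{Kot}). The rotation in the first proof is of the kind used in \cite[Lemma 2.4]{dense}. Using interlaced vertices, and merging three circuits at a vertex, are ideas from \cite{BCMM,dense}. The closing count in the second proof is modeled on the Diamond Lemma and Diamond Corollary of \cite{dense}, which develop an argument of \cite{BCMM}. Parity conditions are also central in \cite{Xuo,bieul}. What we add is the reduction to one parity per vertex, and its use to run the argument on a single euler circuit.

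\subsection{From parities to embeddings}

The first lemma needs no density assumption.

\begin{lemma}[Parity Lemma]\label{parity}
If every vertex is good for a transition system $\tau$, then $D$ has an oriented directed embedding with $\cC$ as its set of profaces and at most $c(\tau)$ antifaces.
\end{lemma}

\begin{proof}
Suppose $c(\tau_v)\ge3$ for some $v$. Take arcs $a,b,e$ from three different cycles of $\tau_v$, and switch $a$ and $b$. If this merges two circuits of $\tau$, next switch $a$ and $e$. If it splits a circuit, then $a$ and $b$ now lie on different circuits, so one of them is not on the circuit containing $e$; switch that one with $e$. Either way, at least one of the two switches merges circuits, so $c(\tau)$ has not increased. Both switches merge cycles of $\tau_v$, so $c(\tau_v)$ has dropped by $2$. By repeating this we may assume that every $\tau_v$ is a single cycle.

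If $\tau_v=(a_1\;a_2\;\dots\;a_d)$, give $v$ the rotation
\[
\bigl(\gamma(a_1),\,a_1,\,\gamma(a_2),\,a_2,\,\dots,\,\gamma(a_d),\,a_d\bigr),
\]
where $a_i$ stands for the incoming half of that arc and $\gamma(a_i)$ for the outgoing half of that arc. Each $a_i$ is preceded by $\gamma(a_i)$ and followed by $\gamma(a_{i+1})=\tau(a_i)$, with subscripts taken modulo $d$. Hence the faces to the right of the arcs are the circuits of $\gamma$, and the faces to the left are the circuits of $\tau$. These are the profaces and the antifaces, respectively.
\end{proof}

\subsection{Changing parities using density}

\begin{lemma}[Flip Lemma]\label{flip}
Suppose every set of at most four vertices of $D$ has at least three common neighbors. Let $T$ be an euler circuit, and let $x,y$ be adjacent vertices. Then there is an euler circuit for which $x$ and $y$, and no other vertices, have a different status than they have for $T$.
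\end{lemma}

\begin{proof}
By Observation \ref{status} it suffices to turn $T$ into an euler circuit by one switch at $x$, one switch at $y$, and possibly two switches at a third vertex. The splits and merges below are those of Observation \ref{switch}.

If $x$ and $y$ are interlaced on $T$, split $T$ at $x$ into two circuits through $y$, and merge them at $y$. So assume they are not interlaced.

Cut $T$ into \emph{segments} at every visit to $x$ or $y$. Exactly one segment runs from $x$ to $y$, exactly one runs from $y$ to $x$, and all others are closed. An arc joining $x$ and $y$ is a segment by itself, so it is one of the two non-closed segments. Call the other one $Q$. Let $Z$ be the set of common neighbors of $x$ and $y$ that are not incident with the first or last arc of $Q$. This excludes at most two common neighbors.

For each $z\in Z$ choose an arc joining $z$ and $x$. It is the first or last arc of its segment, so by the definition of $Z$ that segment is a closed segment at $x$, which we call $X_z$. In the same way, choose a closed segment $Y_z$ at $y$ containing an arc joining $z$ and $y$.

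Suppose some $z\in Z$ is incident with an arc in neither $X_z$ nor $Y_z$. Split $X_z$ off from $T$ by a switch at $x$, and split $Y_z$ off from the remainder by a switch at $y$. The three resulting circuits all pass through $z$, so two switches at $z$ merge them into an euler circuit, as required.

It remains to show that such a $z$ exists. If not, then an arc joining distinct $z,z'\in Z$ lies in $X_z$ or $Y_z$, and also in $X_{z'}$ or $Y_{z'}$. It lies in only one segment, so
\begin{equation}\label{share}
X_z=X_{z'}\quad\text{or}\quad Y_z=Y_{z'}\qquad\text{for all adjacent } z,z'\in Z.
\end{equation}
By hypothesis we can successively choose $z_1,z_2,z_3\in Z$, each adjacent to $x$, $y$ and those already chosen. Two of the three pairs among $z_1,z_2,z_3$ satisfy the same alternative in \eqref{share}. So, by symmetry between $x$ and $y$, we may assume $X_{z_1}=X_{z_2}=X_{z_3}$. This segment then contains three arcs incident with $x$, whereas only its first and last arcs are incident with $x$. This is a contradiction.
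\end{proof}

\section{Proof of the main result}\label{mainproof}

\begin{proof}[Proof of Theorem \ref{main}]
Write $\delta=\delta(\Dus)$. From $n-1\ge\delta\ge(4n+2)/5$ we get $n\ge7$. Each vertex has at most $n-\delta$ non-neighbors, counting itself. So every set of at most four vertices has at least
\[
n-4(n-\delta)\ge(n+8)/5\ge3
\]
common neighbors, and the Flip Lemma (\ref{flip}) applies.

Choose an euler circuit $\tau$ with as few bad vertices as possible. Suppose two vertices $u$ and $v$ are bad. Apply the Flip Lemma in turn to the edges of a path from $u$ to $v$ in $\Dus$. Each internal vertex of the path changes status twice, so the net effect is just to make $u$ and $v$ good, contrary to our choice.

Thus at most one vertex is bad. If there is a bad vertex $v$, then $c(\tau_v)\ge2$, so at least two arcs enter $v$. Switching two of them makes $v$ good and splits $\tau$ into two circuits. In either case we have a transition system with at most two circuits for which every vertex is good. The Parity Lemma (\ref{parity}) gives an oriented directed embedding $\Phi$ with $\cC$ as its set of profaces and at most two antifaces.

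Finally, consider any orientable embedding of $D$, of genus $g$, whose faces are the members of $\cC$ and $f$ others. We have $f\ge1$, because $\cC$ accounts for only one side of each arc. Euler's formula
\[
|V(D)|-|A(D)|+|\cC|+f=2-2g
\]
shows that $f$ has the parity of $|V(D)|+|A(D)|+|\cC|$. Hence $\Phi$ has the stated number of antifaces. It also has the least possible $f$, and so the largest possible $g$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{twothirds}]
Density was used only to derive a contradiction from \eqref{share}. If $\delta\ge(2n+5)/3$, then every set of at most three vertices has at least $n-3(n-\delta)\ge5$ common neighbors. So there is a vertex $z\in Z$, and it has at least three neighbors in $Z$. Two of these satisfy the same alternative in \eqref{share} with $z$. Once again three vertices of $Z$ share a segment at $x$ or a segment at $y$, which is impossible.
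\end{proof}

\section{Conclusion}\label{concl}

Like the original proof, this one gives a polynomial time algorithm. Start with any euler circuit, remove bad vertices in pairs, make one more switch if needed, and finish with the switches of the Parity Lemma.

The Parity Lemma has an immediate converse. In an oriented directed embedding with profaces $\cC$, the antifaces form a transition system $\tau$ in which every $\tau_v$ is a single cycle. So for every eulerian digraph, the least possible number of antifaces equals the least value of $c(\tau)$ over the transition systems with no bad vertex. This may be useful for the question, raised in \cite{dense}, of whether constant bounds on degree and edge-connectivity can replace density. We have not settled that question. Proposition \ref{twothirds} also narrowly misses the result of \cite{GMS} on $K_{p,p,p}$, where the minimum degree is exactly $2n/3$.

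\end{document}
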